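\documentclass{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem*{Conjecture}{Conjecture}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\IMG}{\mathrm{IMG}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\rist}{\mathrm{rist}}
\newcommand{\Rist}{\mathrm{Rist}}
\newcommand{\FC}{\mathrm{FC}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}

\title{Virtual retracts in iterated monodromy groups and contracting groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the iterated monodromy group of a post-critically finite rational function has the local retraction property (LR) if and only if the orbifold of the function is euclidean, as conjectured by Fari\~na-Asategui and Merladet Urig\"uen. The result holds for every Thurston map. For a hyperbolic orbifold, we show that all normal subgroups are finitely generated and that no infinite one has (LR). We also study (LR) in weakly branch groups and in subgroups of contracting groups. In particular, a finitely generated group of bounded automata with (LR) is virtually abelian modulo a locally finite normal subgroup.
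\end{abstract}

\maketitle

\section{Introduction}

A subgroup $H$ of a group $G$ is a \textit{virtual retract} if some finite-index subgroup $K\ge H$ admits a homomorphism $K\to H$ fixing $H$ pointwise. Following Long and Reid \cite{LR}, the group $G$ has \textit{property (LR)} if all its finitely generated subgroups are virtual retracts. This is a standard way of proving that finitely generated subgroups are \textit{separable}, i.e.\ closed in the profinite topology. It works for free groups \cite{Hall} and limit groups \cite{Wilton}; see \cite{Minasyan} for the general theory.

Groups acting on rooted trees behave differently. The first Grigorchuk group is subgroup separable \cite{GW}, but Fari\~na-Asategui and Merladet Urig\"uen showed that no finitely generated branch group has (LR) \cite[Theorem 1]{FM}. They went on to relate (LR) to complex dynamics.

A \textit{Thurston map} is an orientation-preserving branched covering $f:S^2\to S^2$ of degree at least 2 whose critical points have finite forward orbits. The main examples are the post-critically finite rational functions. Such a map has an \textit{iterated monodromy group} $\IMG(f)$, which acts on a tree of preimages \cite{Nek}, and an \textit{orbifold}, which is either euclidean or hyperbolic \cite{DH}. Among rational functions, the euclidean ones are the power, Chebyshev and Latt\`es maps.

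\begin{Conjecture}[{\cite[Conjecture 2]{FM}}]
For a post-critically finite rational function $f$, the group $\IMG(f)$ has $\mathrm{(LR)}$ if and only if it is virtually abelian, if and only if the orbifold of $f$ is euclidean.
\end{Conjecture}

The case of quadratic polynomials is \cite[Theorem 2]{FM}. Its proof depends on the explicit branch structures computed by Bartholdi and Nekrashevych \cite{BN}. Our main result is the full conjecture, in a stronger form:

\begin{Theorem}\label{thm:main}
Let $f$ be a Thurston map. The following are equivalent:
\begin{enumerate}[\normalfont(i)]
\item $\IMG(f)$ has $\mathrm{(LR)}$;
\item some infinite normal subgroup of $\IMG(f)$ has $\mathrm{(LR)}$;
\item $\IMG(f)$ is virtually abelian;
\item the orbifold of $f$ is euclidean.
\end{enumerate}
\end{Theorem}

The map need not be expanding or equivalent to a rational function. Condition (ii) covers subgroups of finite index. This is not automatic, because (LR) does not pass to finite extensions \cite{Minasyan}.

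The proof uses no explicit recursion for $\IMG(f)$. A normal subgroup determines a factorization of each iterate of $f$. Applying the Riemann--Hurwitz formula to these factorizations, we show in Proposition~\ref{prop:proj} that, for a hyperbolic orbifold, every infinite normal subgroup has projections of finite index at all deep vertices. This leads to a description of the normal subgroups:

\begin{Theorem}\label{thm:normal}
Let $f$ be a Thurston map. Every normal subgroup of $\IMG(f)$ is finitely generated and separable. If the orbifold of $f$ is hyperbolic, then a normal subgroup is a virtual retract if and only if it is finite or of finite index.
\end{Theorem}

Finite generation was obtained in \cite[Lemma 4.2 and Corollary 4.3]{FM} for a class of polynomials containing the periodic quadratic ones. Our use of Euler characteristics follows Pakovich's approach to semiconjugacies \cite{Pakovich}. There is related work on the closure of $\IMG(f)$: see \cite{Adams} for self-similar subgroups, \cite{FR,Radi} for projections of level stabilizers, and \cite{USI} for a Riemann--Hurwitz argument about quotients by closed normal subgroups.

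We then leave the sphere. First, we extend \cite[Theorem 1]{FM} to weakly branch groups:

\begin{Theorem}\label{thm:wb}
Let $G$ be a finitely generated weakly branch group with $\mathrm{(LR)}$. Then $\Rist_G(1)$ is a torsion group and $\Rist_G(n)$ is locally finite for all large $n$. In particular, $G$ is neither branch nor virtually torsion-free.
\end{Theorem}

Secondly, we consider arbitrary finitely generated subgroups of contracting groups:

\begin{Theorem}\label{thm:contr}
Let $G$ be a finitely generated subgroup of a contracting self-similar group, and let $L$ be the largest locally finite normal subgroup of $G$. Assume that $G$ has $\mathrm{(LR)}$. Then:
\begin{enumerate}[\normalfont(i)]
\item either $G/L$ is virtually abelian, or it has a torsion-free abelian normal subgroup of infinite rank;
\item if $G$ consists of bounded automata, then $G/L$ is virtually abelian.
\end{enumerate}
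\end{Theorem}

Part (ii) applies to all finitely generated subgroups of $\IMG(f)$ for any post-critically finite polynomial $f$ \cite[Chapter 6]{Nek}. Thus a torsion-free such subgroup has (LR) exactly when it is virtually abelian. The subgroup $L$ cannot be omitted; see Remark~\ref{rem:lamp}. We do not know whether the second alternative in (i) occurs.

\subsection*{\textit{\textmd{Notation}}} Actions are on the right and $x^g=g^{-1}xg$. We write $H\le_f G$ and $H\trianglelefteq_f G$ to indicate finite index, and $C_p$ for the cyclic group of order $p$. The \textit{FC-centre} $\FC(G)$ is the subgroup of elements with finitely many conjugates.

\section{Groups acting on rooted trees}

In this section, we fix terminology and record two elementary lemmata.

\subsection{Sections and stabilizers}

Let $T$ be a spherically homogeneous rooted tree in which each vertex has finitely many, and at least two, children. We denote its levels by $\cL_n$, the subtree below $v$ by $T_v$, and the compact space of rays by $\partial T$. For $G\le\Aut T$, the stabilizers of a vertex and of a level are $\st_G(v)$ and $\St_G(n)$.

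The \textit{section} $g|_v$ is defined by $(vw)^g=v^gw^{g|_v}$. It gives a homomorphism $\varphi_v:\st_G(v)\to\Aut T_v$, and we put
$$K_v:=\ker\varphi_v .$$
Note that $K_v\le K_w$ whenever $w\in T_v$. For a ray $\xi$, let $G_{(\xi)}:=\bigcup_{v\in\xi}K_v$.

The subgroup $\rist_G(v)$ consists of the elements fixing all vertices outside $T_v$, and $\Rist_G(n):=\prod_{v\in\cL_n}\rist_G(v)$. A level-transitive group is \textit{weakly branch} if all $\rist_G(v)$ are infinite, and \textit{branch} if all $\Rist_G(n)$ have finite index. On a regular tree, $G$ is \textit{self-similar} if it contains all sections of its elements. It is \textit{fractal} if moreover it is level-transitive and each $\varphi_v$ maps onto $G$.

\begin{lemma}\label{lem:nilp}
Let $G\le\Aut T$ and $N\trianglelefteq G$. For each $n$, the images in $G/N$ of the subgroups $K_v\cap\St_G(n)$, $v\in\cL_n$, have nilpotent intersection.
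\end{lemma}
\begin{proof}
These subgroups are normal in $\St_G(n)$ and intersect trivially, so their iterated commutator is trivial. Its image in $G/N$ contains a term of the lower central series of the intersection in question.
\end{proof}

\subsection{Almost normal subgroups}

A subgroup is \textit{almost normal} if its normalizer has finite index. This property passes to finite intersections, centralizers and characteristic subgroups. The subgroups $K_v$ and $\rist_G(v)$ are almost normal.

By Dicman's lemma, finitely many torsion elements of the FC-centre always lie in a finite normal subgroup. Also, a torsion-free FC-centre is abelian; see \cite[Section 14.5]{Robinson}.

\begin{lemma}\label{lem:an}
Let $Q$ be a group.
\begin{enumerate}[\normalfont(i)]
\item Every finite almost normal subgroup lies in a finite normal subgroup.
\item If $Q$ has no non-trivial torsion normal subgroup, then it has no non-trivial torsion almost normal subgroup. The same holds with ``locally finite'' in place of ``torsion''.
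\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from Dicman's lemma. For (ii), let $A$ be such an almost normal subgroup, and let $N\trianglelefteq_f Q$ normalize $A$. The largest torsion (respectively locally finite) normal subgroup of $N$ is normal in $Q$, hence trivial. It contains $A\cap N$. So $A$ is finite, and $A=1$ by (i).
\end{proof}

\section{(LR) property in weakly branch groups}

We give two obstructions to (LR), one for torsion subgroups and one for elements of infinite order. Together they prove Theorem~\ref{thm:wb}.

\subsection{Virtual retracts}

We use the following facts from \cite[Lemmas 3.2 and 3.4, Corollary 4.3]{Minasyan}. A virtual retract is a virtual retract of every intermediate subgroup, so (LR) passes to subgroups. Finite subgroups of residually finite groups are virtual retracts. Finitely generated virtually abelian groups have (LR). Note also that if a normal subgroup $D$ is a retract of $K$, then $K=D\times N$, where $N$ is the kernel of the retraction.

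\subsection{Wreath products}

The next lemma adapts \cite[Proposition 3.7]{Minasyan} and \cite[Lemma 3.2]{FM} so as to allow a locally finite kernel.

\begin{lemma}\label{lem:wreath}
Let $G$ have $\mathrm{(LR)}$ and let $L\trianglelefteq G$ be locally finite. If $G/L$ contains $A\wr C_p$, where $p$ is prime and $A$ is a finitely generated torsion group, then $A$ is finite.
\end{lemma}
\begin{proof}
Passing to a subgroup, we may assume that $G/L=A\wr\langle g\rangle$ with $g$ of order $p$. Let $\Delta\cong A$ be the diagonal of the base group. Choose a finitely generated $H\le G$ with image $\Delta\times\langle g\rangle$, and a retraction $K\to H$ with $K\le_f G$. Let $R$ be the largest locally finite normal subgroup of $A$, and consider the surjection
$$\rho:K\longrightarrow H\longrightarrow\Delta\times\langle g\rangle\longrightarrow A\longrightarrow A/R.$$
The subgroup $\rho(K\cap L)$ is locally finite and normal in $A/R$, so it is trivial. Hence $\rho$ is defined on $\overline K:=KL/L$, and $\rho(g)=1$.

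Let $B$ be the intersection of $\overline K$ with the first factor of the base group. As $B$ commutes with $B^g$ and $\rho(B)=\rho(B^g)$, the group $\rho(B)$ is abelian. It is also the image of the finite-index subgroup $B\times B^g\times\dots\times B^{g^{p-1}}$ of $\overline K$. Thus $A/R$ is virtually abelian, hence finite. Then $R$ is finitely generated, hence finite too.
\end{proof}

\subsection{Commuting subgroups}

The finite generation argument below is an elementary instance of a phenomenon familiar from the Bieri--Neumann--Strebel invariant \cite{BNS}.

\begin{lemma}\label{lem:comm}
Let $G$ be finitely generated, and assume that every finitely generated subgroup which is free abelian or almost normal is a virtual retract. Let $A\le G$ be almost normal. If both $A$ and $C_G(A)$ contain elements of infinite order, then $\FC(G)\ne1$.
\end{lemma}
\begin{proof}
Let $a\in A$ and $b\in C_G(A)$ have infinite order. Passing to powers, we may assume that $\langle a,b\rangle$ is free abelian. It is a retract of some $K\le_f N_G(A)$, so there is a homomorphism $\theta:K\to\Z$ which is non-zero on both $a$ and $b$. Passing to powers again, shrinking $K$ and rescaling, we arrange that $\theta(a)=\theta(b)=1$.

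Put $N:=\ker\theta$. Then $K=\langle a,X\rangle$ for a finite set $X\subseteq N$, and $N$ is generated by the elements $x^{a^i}$ with $x\in X$ and $i\in\Z$. We have $c_x:=x^{-1}x^a\in A\cap N$. The element $t:=ab^{-1}$ lies in $N$ and acts on $A$ in the same way as $a$. Therefore
$$x^{a^{i+1}}=x^{a^i}c_x^{a^i}=x^{a^i}c_x^{t^i}\qquad\text{for all } i\in\Z,$$
and $N=\langle t,x,c_x\mid x\in X\rangle$ is finitely generated. Being almost normal, $N$ is a virtual retract. So some finite-index subgroup of $K$ has the form $N\times\langle z\rangle$ with $z$ of infinite order, and $z\in\FC(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wb}]
An element moving a vertex $u$ commutes with no non-trivial element of the infinite group $\rist_G(u)$. Hence $\FC(G)=1$. For $v\in\cL_1$, the centralizer of $\rist_G(v)$ contains a conjugate of $\rist_G(v)$. By Lemma~\ref{lem:comm}, $\rist_G(v)$ is a torsion group, and so is $\Rist_G(1)$.

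In particular, $G$ has an element $g$ of prime order $p$. Let $u\in\cL_n$ be moved by $g$. For any finitely generated $A\le\rist_G(u)$ we have $\langle A,g\rangle\cong A\wr C_p$, so $A$ is finite by Lemma~\ref{lem:wreath}. Thus $\Rist_G(n)$ is locally finite, and so is $\Rist_G(m)$ for $m\ge n$. These groups are infinite, so they are neither finitely generated nor virtually torsion-free. The last assertion follows.
\end{proof}

\section{Iterated monodromy groups of Thurston maps}

We first recall orbifolds and iterated monodromy groups, and give an algebraic criterion for the orbifold to be euclidean. Next we study projections of normal subgroups. We finish with the proofs of Theorems~\ref{thm:normal} and~\ref{thm:main}.

\subsection{Orbifolds}

A \textit{weight} is a function $\nu:S^2\to\{1,2,\dots,\infty\}$ which equals 1 outside a finite set. By convention, every value divides $\infty$, and $1/\infty=0$. The \textit{Euler characteristic} of $\nu$ is
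$$\chi(\nu):=2-\sum_{y\in S^2}\left(1-\frac1{\nu(y)}\right).$$
The \textit{orbifold group} of $\nu$ is the fundamental group of the complement of $\{\nu>1\}$, modulo the $\nu(y)$th power of a loop around $y$ for each finite $\nu(y)$. Classically, this group is finite if $\chi(\nu)>0$ and virtually abelian if $\chi(\nu)=0$. Moreover, $\chi(\nu)<0$ implies $\chi(\nu)\le-1/42$.

We need the following well-known inequality; compare \cite[Proposition 3.2]{Pakovich}.

\begin{lemma}\label{lem:RH}
Let $h:S^2\to S^2$ be a branched covering of degree $e$. Let $\nu,\mu$ be weights such that $\mu(h(y))$ divides $\nu(y)\deg_yh$ for all $y$. Then $\chi(\nu)\le e\chi(\mu)$, with equality only if $\mu(h(y))=\nu(y)\deg_yh$ for all $y$.
\end{lemma}
\begin{proof}
The Riemann--Hurwitz formula gives
$$\chi(\nu)-e\chi(\mu)=\sum_{y\in S^2}\left(\frac1{\nu(y)}-\frac{\deg_yh}{\mu(h(y))}\right),$$
and no term is positive.
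\end{proof}

\subsection{Iterated monodromy groups}

For the rest of this section, $f$ is a Thurston map of degree $d$, and $P$ is the finite set of forward images of its critical points. The orbifold of $f$ is given by the weight
$$\nu_f(p):=\operatorname{lcm}\{\deg_yf^n\mid n\ge1,\ f^n(y)=p\}.$$
One has $\chi(\nu_f)\le0$ \cite{DH}. We call $f$ \textit{euclidean} if $\chi(\nu_f)=0$ and \textit{hyperbolic} otherwise. These words always refer to the orbifold.

The group $\pi:=\pi_1(S^2\setminus P,z)$ acts by path lifting on the tree $T$ with levels $f^{-n}(z)$, and $G:=\IMG(f)$ is its image in $\Aut T$. For $v\in f^{-n}(z)$, the covering $f^n$ identifies $\pi_1(S^2\setminus f^{-n}(P),v)$ with the stabilizer of $v$ in $\pi$. For the standard labelling of $T$, the map $\varphi_v$ is induced by the inclusion $S^2\setminus f^{-n}(P)\subseteq S^2\setminus P$ and a change of base point \cite[Chapter 5]{Nek}. In particular, $G$ is an infinite, finitely generated, fractal group.

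Let $g_y\in G$ be the image of a small loop around $y$. It is defined up to conjugacy, and $g_y=1$ for $y\notin P$. The description of $\varphi_v$ gives, for $y\in f^{-n}(P)$:
\begin{equation}\label{eq:loop}
\begin{gathered}
\text{a loop around $y$ in $S^2\setminus f^{-n}(P)$ yields an element of $\st_G(v)$ conjugate}\\
\text{to $(g_{f^n(y)})^{\deg_yf^n}$, whose section at $v$ is conjugate to $g_y$.}
\end{gathered}
\end{equation}

For $N\trianglelefteq G$, let $\nu_N(y)$ be the order of $g_y$ in $G/N$. Then $G/N$ is a quotient of the orbifold group of $\nu_N$, and $\chi(\nu_N)\ge2-|P|$. The cycles of $g_p$ on $\cL_n$ have lengths $\deg_yf^n$ with $y\in f^{-n}(p)$, so $g_p$ has order $\nu_f(p)$. Hence $G$ is virtually abelian if $f$ is euclidean.

\begin{lemma}\label{lem:eucl}
Let $v\in\cL_1$. Suppose that $R_0,R_1,\dots$ are normal subgroups of infinite index in $G$ such that $\varphi_v^{-1}(R_{i+1})\le R_i$ for all $i$. Then $f$ is euclidean.
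\end{lemma}
\begin{proof}
Write $\nu_i:=\nu_{R_i}$. As $G/R_i$ is infinite, $\chi(\nu_i)\le0$. If $y\in f^{-1}(P)$ and $g_y^k\in R_{i+1}$, then \eqref{eq:loop} and the hypothesis give $(g_{f(y)})^{k\deg_yf}\in R_i$. Thus $\nu_i(f(y))$ divides $\nu_{i+1}(y)\deg_yf$ for every $y\in S^2$, and Lemma~\ref{lem:RH} yields
$$2-|P|\le\chi(\nu_{i+1})\le d\,\chi(\nu_i)\le0\qquad\text{for all } i.$$
Since $d\ge2$, this forces $\chi(\nu_i)=0$ for all $i$. By the equality case, $\nu_i(f(y))=\nu_{i+1}(y)\deg_yf$, and so $\nu_0(f^n(y))=\nu_n(y)\deg_yf^n$. Therefore $\nu_f$ divides $\nu_0$ at every point, and $\chi(\nu_f)\ge\chi(\nu_0)=0$.
\end{proof}

\subsection{Projections of normal subgroups}

For $M\trianglelefteq G$ and $v\in\cL_n$, put
$$M_n:=\varphi_v(M\cap\st_G(v)).$$
As $G$ is fractal, $M_n$ is normal in $G$ and independent of $v$, and $(M_n)_1=M_{n+1}$. In particular, if $M_n$ has finite index then so does $M_{n+1}$.

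\begin{lemma}\label{lem:va}
Let $M\trianglelefteq G$. If $G/M_n$ is infinite and virtually abelian for all large $n$, then $f$ is euclidean. In particular, $f$ is euclidean if $G$ is virtually abelian.
\end{lemma}
\begin{proof}
Fix $v\in\cL_1$. The map $\varphi_v$ induces a surjection from $\st_G(v)M_n/M_n\le_f G/M_n$ onto $G/M_{n+1}$. So the torsion-free rank of $G/M_n$ is eventually constant, and these surjections eventually have finite kernels.

For large $n$, let $R_n/M_n$ be the largest finite normal subgroup of $G/M_n$. The image of $\varphi_v^{-1}(R_{n+1})$ in $G/M_n$ is then finite and almost normal. By Lemma~\ref{lem:an}(i) we have $\varphi_v^{-1}(R_{n+1})\le R_n$, and Lemma~\ref{lem:eucl} applies. For the last assertion, take $M=1$.
\end{proof}

The following is the key step in the proof of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:proj}
Let $f$ be hyperbolic and let $M\trianglelefteq G$ be infinite. Then $M_n$ has finite index in $G$ for all large $n$.
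\end{proposition}
\begin{proof}
The $M$-orbits on $\cL_n$ have a common size $e_n$, which is non-decreasing in $n$. If $e_m=e_n$ for all $m\ge n$, then any element of $M$ fixing $v\in\cL_n$ fixes all of $T_v$. In that case $M\cap\St_G(n)=1$, which is impossible as $M$ is infinite. So $e_n\to\infty$.

Fix $v\in\cL_n$, and let $U\le V\le\pi$ be the preimages of $\st_G(v)$ and $\st_G(v)M$. Filling in the punctures of the corresponding coverings of $S^2\setminus P$, we obtain a factorization
$$f^n=\alpha\circ\beta,\qquad S^2\xrightarrow{\ \beta\ }Y\xrightarrow{\ \alpha\ }S^2,$$
where $\deg\beta=|V:U|=e_n$ and $V=\pi_1(Y\setminus\alpha^{-1}(P))$. The closed oriented surface $Y$ is a sphere, since it admits a branched covering by a sphere. Consider the surjection
$$\rho:V\longrightarrow\st_G(v)M/M\cong\st_G(v)/(M\cap\st_G(v))\xrightarrow{\ \varphi_v\ }G/M_n.$$
For $x\in\alpha^{-1}(P)$, let $\mu(x)$ be the order of the image under $\rho$ of a loop around $x$, and put $\mu=1$ elsewhere on $Y$. Then $G/M_n$ is a quotient of the orbifold group of $\mu$.

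For $y\in f^{-n}(P)$, the map $\beta$ sends a loop around $y$ to the $(\deg_y\beta)$th power of a loop around $\beta(y)$. By \eqref{eq:loop}, $\rho$ sends this element to a conjugate of $g_yM_n$. Hence $\mu(\beta(y))$ divides $\nu_{M_n}(y)\deg_y\beta$, and this is trivially true for all other $y$. Lemma~\ref{lem:RH} now gives
$$2-|P|\le\chi(\nu_{M_n})\le e_n\,\chi(\mu).$$
Once $e_n>42(|P|-2)$, we get $\chi(\mu)>-1/42$, and so $\chi(\mu)\ge0$. Thus $G/M_n$ is virtually abelian for all large $n$. By Lemma~\ref{lem:va}, it is finite for some $n$, and hence for all larger $n$.
\end{proof}

\subsection{Finiteness properties of normal subgroups}

\begin{proposition}\label{prop:struct}
Let $f$ be hyperbolic. Then $G$ has a largest finite normal subgroup $F$, and $K_v$ is infinite for $v\in\cL_1$. Moreover, for every infinite $M\trianglelefteq G$:
\begin{enumerate}[\normalfont(i)]
\item $C_G(M)$ is finite;
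\item $G/M$ is virtually nilpotent;
\item $M$ is finitely generated.
\end{enumerate}
\end{proposition}
\begin{proof}
The union $F$ of all finite normal subgroups is a locally finite normal subgroup. If it were infinite, then some $F_n$ would be a locally finite subgroup of finite index by Proposition~\ref{prop:proj}. This is impossible, as $G$ is infinite and finitely generated.

If $K_v$ were finite, then $\varphi_v^{-1}(F)$ would be finite and almost normal, hence contained in $F$. This contradicts Lemma~\ref{lem:eucl} with all $R_i=F$.

(i) If $C:=C_G(M)$ were infinite, then $C_n$ and $M_n$ would be commuting subgroups of finite index for large $n$. So $G$ would be virtually abelian, contrary to Lemma~\ref{lem:va}.

(ii) Choose $n$ so that $M_n\le_f G$ and so that $S:=\St_G(n)$ meets $F$ trivially. Then $\varphi_v(M\cap S)\le_f G$ for each $v\in\cL_n$, and therefore
$$E:=\bigcap_{v\in\cL_n}(M\cap S)(K_v\cap S)$$
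has finite index in $G$. Its image in $G/M$ is nilpotent by Lemma~\ref{lem:nilp}.

(iii) We keep $n$, $S$ and $E$. Each $\varphi_v(M\cap S)$ is finitely generated. So there is a finitely generated $H\le M\cap S$ with
$$\varphi_v(H)=\varphi_v(M\cap S)\ge\varphi_v(E)\qquad\text{for all } v\in\cL_n.$$
Choose $1\ne x\in M\cap S$ with as few non-trivial sections at level $n$ as possible, and choose $v\in\cL_n$ with $x|_v\ne1$. Given $e\in E$, take $h\in H$ with $h|_v=e|_v$. The element $x^e(x^h)^{-1}\in M\cap S$ has trivial section at $v$, and also at every vertex of $\cL_n$ where $x$ has trivial section. By minimality, $x^e=x^h$.

Thus all $E$-conjugates of $x$ lie in $\langle x,H\rangle$. As $E\le_f G$, the normal closure $D$ of $x$ in $G$ lies in a finitely generated subgroup $H_1\le M$, generated by finitely many conjugates of $\langle x,H\rangle$. Since $x\notin F$, the group $D$ is infinite. By (ii), $M/D$ is a subgroup of a finitely generated virtually nilpotent group, so it is finitely generated. Hence $M$ is generated by $H_1$ and finitely many further elements.
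\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
If $f$ is euclidean, then $G$ is virtually abelian, and all its subgroups are finitely generated and separable. Let $f$ be hyperbolic. Finite subgroups are separable and are virtual retracts, because $G$ is residually finite. Let $M\trianglelefteq G$ be infinite. By Proposition~\ref{prop:struct}, $M$ is finitely generated and $G/M$ is virtually nilpotent, hence residually finite. So $M$ is separable. If $M$ is a virtual retract, then $M\times N\le_f G$ for some $N\le C_G(M)$. As $N$ is finite, $M\le_f G$. The converse is clear.
\end{proof}

\subsection{(LR) property}

An infinite group is \textit{just-infinite} if all its proper quotients are finite. We use the following theorem, due to Grigorchuk \cite[Theorem 3]{Grigorchuk} and based on work of Wilson \cite{Wilson}. A finitely generated just-infinite group is either a branch group, or it has a finite-index normal subgroup $J_1\times\dots\times J_k$ such that all finite-index subgroups of each $J_i$ are just-infinite. In the second case, every almost normal subgroup of $J_i$ is finite or of finite index.

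\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have seen that (iv) implies (iii) and that (iii) implies (i). Clearly (i) implies (ii). It remains to rule out that $f$ is hyperbolic and some infinite $M\trianglelefteq G$ has (LR). Suppose that this happens. By Proposition~\ref{prop:struct}, $M$ is finitely generated.

First assume that $M$ contains an element of infinite order. Retracting onto the cyclic group it generates, we find a finite-index subgroup of $M$ mapping onto $\Z$. So $M$ has a characteristic subgroup $B$ of finite index with infinite abelianization. The commutator subgroup $D:=[B,B]$ is normal in $G$ and has infinite index in $M$. If $D$ were finite, then the centre of the finitely generated group $B$ would have finite index, contrary to Proposition~\ref{prop:struct}(i). Hence $D$ is infinite, and it is finitely generated by Proposition~\ref{prop:struct}(iii). By (LR), we have $D\times N\le_f M$ for some subgroup $N$. Then $N$ is infinite and centralizes $D$, which contradicts Proposition~\ref{prop:struct}(i).

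Now assume that $M$ is a torsion group. Then so is each $M_n$, and hence so is $G$ by Proposition~\ref{prop:proj}. By Proposition~\ref{prop:struct}(ii), every infinite normal subgroup of $G$ has finite index. Thus $M\le_f G$, and $Q:=G/F$ is just-infinite.

Suppose that $Q$ is virtually $J_1\times\dots\times J_k$ as above. For an almost normal $A\le Q$, let $c(A)$ be the number of indices $i$ such that the projection of $A\cap(J_1\times\dots\times J_i)$ to $J_i$ is infinite. Each such projection is finite or of finite index. Therefore, if $A\le A'$ are almost normal and $|A':A|=\infty$, then $c(A)<c(A')\le k$. On the other hand, for a letter $v\in\cL_1$ we have $K_{v^{n+1}}=\varphi_{v^n}^{-1}(K_v)$. So in the chain
$$K_v\le K_{v^2}\le K_{v^3}\le\cdots$$
every index equals $|K_v|=\infty$. As $F$ is finite, the image of this chain in $Q$ gives a contradiction.

Hence $Q$ is a branch group on some rooted tree. A finite-index subgroup of $M$ meeting $F$ trivially embeds as a subgroup $Q_0\le_f Q$ with (LR). Take $g\in Q_0$ of prime order $p$ and a vertex $u$ moved by $g$. The torsion group $A:=Q_0\cap\rist_Q(u)$ is infinite. It is finitely generated, because $\rist_Q(u)$ is a direct factor of a finite-index subgroup of $Q$. Since $\langle A,g\rangle\cong A\wr C_p$, this contradicts Lemma~\ref{lem:wreath}.
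\end{proof}

\section{(LR) property in contracting groups}

In this final section we prove Theorem~\ref{thm:contr}. Polynomial growth of graphs of germs now takes the place of the Riemann--Hurwitz formula. Nekrashevych used this growth to exclude free subgroups \cite{NekFree}, and we combine it with the idea behind Wilson's structure lattice \cite{Wilson}.

\subsection{Contracting groups}

A self-similar group on the $d$-adic tree is \textit{contracting} if it has a finite subset $\mathcal N$ such that, for each element $g$, the sections of $g$ at all sufficiently deep vertices lie in $\mathcal N$. The next lemma is standard; see \cite[Section 2.13]{Nek}.

\begin{lemma}\label{lem:growth}
Let $G$ be a finitely generated subgroup of a contracting group. There are constants $C,\delta$ such that, for every ray $\xi$ and every $r\ge1$, the ball of radius $r$ in $G$ meets at most $Cr^\delta$ right cosets of $G_{(\xi)}$.
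\end{lemma}
\begin{proof}
Choose $m$ so that the elements of length at most 1 have their sections at level $m$ in $\mathcal N$. Choose $\ell$ so that products of two elements of $\mathcal N$ have their sections at level $\ell$ in $\mathcal N$. By induction, elements of length at most $2^j$ have their sections at level $m+j\ell$ in $\mathcal N$. If $v$ is the vertex of $\xi$ at that level, then the pair $(v^g,g|_v)$ determines the coset $G_{(\xi)}g$. There are at most $d^{m+j\ell}|\mathcal N|$ such pairs.
\end{proof}

\subsection{Semisimple quotients}

We call a group $Q$ \textit{semisimple} if it has no non-trivial almost normal subgroup which is finite or abelian. Taking centres, we see that it has no non-trivial nilpotent one either. The following lemma is essentially due to Wilson.

\begin{lemma}\label{lem:ss}
Almost normal subgroups $A,B$ of a semisimple group $Q$ commute if and only if $A\cap B=1$.
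\end{lemma}
\begin{proof}
If they commute, then $A\cap B$ is abelian and hence trivial.

For the converse, let $N\trianglelefteq_f Q$ normalize $A$ and $B$. For any almost normal $Y$, the almost normal subgroup $C_Y(Y\cap N)$ meets $N$ in an abelian group. So it is finite, and hence trivial. Consequently, if a subgroup $X$ normalizes $Y$ and centralizes $Y\cap N$, then
$$[X,Y]\le C_Y(Y\cap N)=1.$$
As $[A\cap N,B\cap N]\le A\cap B=1$, this shows that $B\le C:=C_Q(A\cap N)$. Now $A$ normalizes $C$, and $[A,C\cap N]\le A\cap C=C_A(A\cap N)=1$. The same observation then gives $[A,C]=1$.
\end{proof}

Let $W(Q)$ be the normal subgroup of $Q$ formed by the elements which normalize $C_Q(A)$ for every almost normal subgroup $A$.

\begin{proposition}\label{prop:W}
Let $Q$ be a semisimple quotient of a finitely generated subgroup $G$ of a contracting group. Then every finitely generated subgroup $H\le W(Q)$ is virtually nilpotent.
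\end{proposition}
\begin{proof}
We may assume that $Q\ne1$. Consider the families of non-trivial almost normal subgroups of $Q$ which are closed under finite intersections, and let $\Omega$ be the set of maximal ones. For $\omega\in\Omega$, the directed union
$$Q_\omega:=\bigcup_{A\in\omega}C_Q(A)$$
is a subgroup normalized by $H$. By maximality, an almost normal subgroup outside $\omega$ meets some member of $\omega$ trivially.

Fix $\omega$, and use bars for images in $Q$. By Lemma~\ref{lem:nilp}, the subgroups $\overline{K_v\cap\St_G(n)}$ with $v\in\cL_n$ intersect trivially. So one of them meets some $A\in\omega$ trivially. For this $v$, the almost normal subgroup $\overline{K_v}\cap A$ is finite, hence trivial, and $\overline{K_v}\le Q_\omega$ by Lemma~\ref{lem:ss}. The vertices with this last property thus form an infinite rooted subtree. By K\"onig's lemma, there is a ray $\xi$ with $\overline{G_{(\xi)}}\le Q_\omega$.

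By Lemma~\ref{lem:growth}, the group $H/(H\cap Q_\omega)$ has polynomial growth. By Gromov's theorem \cite{Gromov} it is virtually nilpotent, and so finitely presented. Hence $H\cap Q_\omega$ is normally generated in $H$ by finitely many elements. These lie in $C_Q(A_\omega)$ for a single $A_\omega\in\omega$. As $H$ normalizes this centralizer, $H\cap Q_\omega=H\cap C_Q(A_\omega)$.

Finitely many of the subgroups $C_Q(A_\omega)$, $\omega\in\Omega$, have trivial intersection. Otherwise they would all belong to some $\omega'\in\Omega$, which would then contain $A_{\omega'}\cap C_Q(A_{\omega'})=1$. Therefore $H$ embeds in a finite product of virtually nilpotent groups.
\end{proof}

\subsection{Torsion subgroups}

\begin{proposition}\label{prop:tors}
A finitely generated torsion subgroup $G$ of a contracting group has $\mathrm{(LR)}$ only if it is finite.
\end{proposition}
\begin{proof}
Suppose that $G$ is infinite and has (LR). Let $L$ be its largest locally finite normal subgroup, and put $Q:=G/L\ne1$. By Lemma~\ref{lem:an}, no non-trivial almost normal subgroup of $Q$ is locally finite. In particular, $Q$ is semisimple. Proposition~\ref{prop:W} shows that $W(Q)$ is locally finite, so $W(Q)=1$.

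Take $g\in Q$ of prime order $p$. As $g\notin W(Q)$ and $g$ has finite order, there is an almost normal $A$ with $C_Q(A)^g\not\le C_Q(A)$. Then $B:=A\cap C_Q(A)^g$ is non-trivial by Lemma~\ref{lem:ss}, while
$$B\cap B^g\le C_Q(A)^g\cap A^g=1.$$
Let $I\subseteq\Z/p\Z$ be maximal such that $E:=\bigcap_{i\in I}B^{g^i}\ne1$. The set $I$ is non-empty and proper, so $I+j\ne I$ for $j\ne0$. By maximality, $E\cap E^{g^j}=1$ for $j\ne0$. Thus the subgroups $E^{g^j}$ commute pairwise. They have trivial centre, so $\langle E,g\rangle\cong E\wr C_p$. Since $E$ is not locally finite, it contains an infinite finitely generated subgroup. This contradicts Lemma~\ref{lem:wreath}.
\end{proof}

\subsection{Bounded automata}

An automorphism of the $d$-adic tree is a \textit{bounded automaton} if it has finitely many distinct sections, and the number of vertices of $\cL_n$ with non-trivial section is bounded in $n$. By a theorem of Bondarenko and Nekrashevych \cite[Theorem 3.9.12]{Nek}, every finitely generated group of bounded automata lies in a contracting group.

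\begin{lemma}\label{lem:bounded}
Let $G$ be a finitely generated group of bounded automata, and let $L\trianglelefteq G$ be a torsion subgroup. If $Z:=\FC(G/L)$ is torsion-free, then it has finite rank.
\end{lemma}
\begin{proof}
The group $Z$ is abelian. For a ray $\xi$, let $Z_\xi\le Z$ consist of the elements with a positive power in $G_{(\xi)}L/L$. Then $Z_{\xi^g}=(Z_\xi)^g$, and $Z/Z_\xi$ is torsion-free of rank at most $\delta$ by Lemma~\ref{lem:growth}. It suffices to find finitely many subgroups $Z_\xi$ with trivial intersection.

For $z\in Z$, the set $Y(z):=\{\xi\mid z\notin Z_\xi\}$ is closed in $\partial T$. It is invariant under the preimage of $C_{G/L}(z)$, which has finite index in $G$ and contains the preimage of $Z$.

Let $z\ne1$ and let $x\in G$ be a lift of $z$. If $x^k\in K_vL$ and $x^k$ fixes $v$, then $\varphi_v(x^k)$ has finite order, so a power of $x$ lies in $K_v$. Hence $\xi\notin Y(z)$ if and only if a positive power of $x$ lies in $G_{(\xi)}$. As $x$ has infinite order, compactness gives $Y(z)\ne\emptyset$.

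Let $\Sigma(x)$ be the set of rays along which all sections of $x$ are non-trivial. It is finite, because $x$ is bounded. We claim that
\begin{equation}\label{eq:sing}
\text{for each $\xi\in Y(z)$ there is $\eta\in\Sigma(x)$ with $Z_\eta=Z_\xi$.}
\end{equation}
Suppose that the closure of the $\langle x\rangle$-orbit of $\xi$ misses $\Sigma(x)$. By compactness, there is $v\in\xi$ such that $x$ has trivial sections on the whole $\langle x\rangle$-orbit of $v$. Then a positive power of $x$ lies in $K_v$, contrary to $\xi\in Y(z)$. So this closure contains some $\eta\in\Sigma(x)$. As $x$ is an isometry of $\partial T$, the rays $\xi$ and $\eta$ have the same orbit closure. Each $Y(z')$ is closed and $x$-invariant, so $Z_\eta=Z_\xi$. This proves \eqref{eq:sing}.

By \eqref{eq:sing}, the subgroups $Z_\xi$ with $\xi\in Y(z)$ are finite in number. Since $Y(z)$ is invariant under a finite-index subgroup of $G$, each of them has finitely many conjugates. Hence every $Z_\xi$ has finitely many conjugates, the case $Z_\xi=Z$ being trivial.

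Finally, let $\Sigma$ be the union of the finite sets $\Sigma(s)$, where $s$ runs over a finite symmetric generating set of $G$. Every $\Sigma(x)$ lies in the union $\Sigma^G$ of the orbits of the points of $\Sigma$. So the subgroups $Z_\eta$ with $\eta\in\Sigma^G$ are finite in number. Their intersection is trivial by \eqref{eq:sing}, because $Y(z)\ne\emptyset$ for $z\ne1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:contr}]
By Proposition~\ref{prop:tors}, all torsion subgroups of $G$ are locally finite. So $Q:=G/L$ has no non-trivial torsion normal subgroup. By Lemma~\ref{lem:an}, it has no non-trivial torsion almost normal subgroup either. In particular, $Z:=\FC(Q)$ is torsion-free abelian. In view of Lemma~\ref{lem:bounded}, it is enough to prove that $Q$ is virtually abelian when $Z$ has finite rank.

Let $\overline H\le Q$ be finitely generated, and either free abelian or almost normal. In both cases, $\overline H$ has no non-trivial torsion normal subgroup. Lift it to a finitely generated $H\le G$, and take a retraction $K\to H$ with $K\le_f G$. The composite $K\to H\to\overline H$ kills $K\cap L$. Hence $\overline H$ is a virtual retract of $Q$.

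Choose a finitely generated $Z_0\le Z$ such that $Z/Z_0$ is a torsion group. Then $Z_0$ is a virtual retract of $Q$, and so of its centralizer, which has finite index. Thus $J\times Z_0\le_f Q$ for some finitely generated subgroup $J$. Almost normal subgroups of $J$ are almost normal in $Q$, and $\FC(J)=J\cap Z=1$.

The group $J$ satisfies the hypothesis of Lemma~\ref{lem:comm}. If $1\ne A\le J$ is almost normal, then $A$ is not a torsion group. So the lemma shows that $C_J(A)$ is a torsion group, and hence $C_J(A)=1$. It follows that $J$ is semisimple and that $W(J)=J$. As $J$ is a quotient of a finite-index subgroup of $G$, it is virtually nilpotent by Proposition~\ref{prop:W}. Semisimplicity now forces $J=1$. Therefore $Z_0\le_f Q$.
\end{proof}

\begin{remark}\label{rem:lamp}
On the alphabet $\{0,1,2,3\}$, consider the bounded automata
$$t=(1,t,1,1)(0\ 1)\qquad\text{and}\qquad x=(x,1,1,1)(2\ 3).$$
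The conjugate $x^{t^j}$ changes only the first letter outside $\{0,1\}$. It does so exactly when the preceding binary word, of length $k$ say, represents $j$ modulo $2^k$. These conjugates are independent commuting involutions, so $\langle t,x\rangle\cong C_2\wr\Z$. This group has (LR) \cite{Minasyan} and is not virtually abelian. Hence $L$ can be infinite in Theorem~\ref{thm:contr}.
\end{remark}

\end{document}
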